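\documentclass[prd,aps,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{slashed}
\newcommand{\ppbar}{p\bar p}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sq}[1]{\left[\!\left[ #1\right]\!\right]}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The decay $h_c\to\ppbar$ in QCD factorisation and charmonium studies at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The branching ratio of $h_c\to\ppbar$ is needed to turn a $\ppbar$ yield at the LHC into an $h_c$ production rate, but only model estimates of it exist. We derive the amplitude at the first non-vanishing order of the heavy-quark expansion, in terms of the three-quark nucleon distribution amplitudes of twist three and four. The colour-singlet term has a single logarithmic endpoint divergence. The $^1S_0$ colour-octet term cancels it and leaves one bound-state energy $\Delta$. We evaluate the convolution integrals in closed form for the leading terms of the distribution amplitudes and find $Br(h_c\to\ppbar)\simeq8.5\times10^{-6}\,[2.44-0.94\ln(m_c/\Delta)]^2$. This is $(0.3\text{--}5)\times10^{-5}$ for $0.2~{\rm GeV}\le\Delta\le m_c$. For charm it is an order-of-magnitude prediction. It lies at least sixty times below the estimate made when the LHC measurement was proposed, and is on the scale indicated by the BESIII and E835 data.
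\end{abstract}
\maketitle

\section{Introduction}

Charmonium production tests the separation of short and long distances made by non-relativistic QCD (NRQCD)~\cite{BBL}. The spin-singlet states are of particular interest, because spin symmetry ties their production to that of $J/\psi$ and $\chi_{cJ}$. Barsuk, He, Kou and Viaud proposed to reach them at the LHC through the decay into $\ppbar$~\cite{Barsuk}. LHCb has since measured $\eta_c$ production in this way, while for $h_c$ it has set an upper limit~\cite{LHCb15,LHCb24}.

The theoretical input of Ref.~\cite{Barsuk} was the estimate $Br(h_c\to\ppbar)\simeq(3.2\pm0.5)\times10^{-3}$, obtained by taking the transition $ggg\to\ppbar$ from $J/\psi$ decay. A model with charmed-hadron loops gives a similar value~\cite{LiuZhao}. BESIII has found $Br(h_c\to\ppbar)<4.4\times10^{-5}$ at 90\% CL and has pointed out the need for a better calculation~\cite{BES24}.

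The difficulty is that the decay is forbidden at leading twist by helicity conservation~\cite{BL}. The closest earlier calculation is by Murgia~\cite{Murgia}. He flipped the helicity by giving the light quarks constituent masses $x_im_N$ and obtained $\Gamma(h_c\to\ppbar)=1$--$10$~eV. That range respects the BESIII limit, but the mechanism is a model. In QCD the light-quark masses are negligible, and the nucleon helicity is flipped by quark orbital motion, which is described by twist-four distribution amplitudes (DAs)~\cite{BJY}.

In this article we compute the QCD amplitude. Two ideas are taken from earlier work. Kivel used twist-four DAs to obtain the helicity-flip amplitude of $J/\psi\to\ppbar$, which is free of endpoint divergences~\cite{Kivel19,Kivel21}. Beneke and Vernazza showed that colour-octet terms absorb the endpoint divergences of $B$ decays into $P$-wave charmonia~\cite{BV}, and Kivel applied this to $\chi_{cJ}\to K^*K$~\cite{Kivel18}. To our knowledge the $h_c\to\ppbar$ kernel, its endpoint logarithm, the octet term that completes it and the closed-form integrals are new.

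Section II recalls how the branching ratio enters the LHC measurement and states our approximations. Section III derives the amplitude and the width. Section IV discusses the consequences for $\ppbar$ and other final states, and Section V concludes. The integrals are evaluated in the Appendix.

\section{The $h_c$ in the common decay mode into $\ppbar$}

The observable of Ref.~\cite{Barsuk} is
\begin{equation}
\mathcal R^{\rm prompt}_{h_c}=\frac{\sigma(h_c)\,Br(h_c\to\ppbar)}{\sigma(J/\psi)\,Br(J/\psi\to\ppbar)} .
\label{eq:R}
\end{equation}
The ratio of the two decay rates is also the natural theoretical quantity. Both states have $C=-1$ and annihilate into three gluons. The colour factor, the factor $\alpha_s^6$ and the overall normalisation of the nucleon DAs therefore cancel in it.

The helicity structures differ. A $\ppbar$ pair with $J^{PC}=1^{+-}$ must be in a $^1P_1$ wave. Only the $h_c$ with zero spin projection on the decay axis contributes, and its two helicity amplitudes have a common modulus $|\mathcal A_h|$. The $J/\psi$ decays mainly with spin projection $\pm1$, through two amplitudes of modulus $|\mathcal A_\perp|$. If $1+\alpha\cos^2\theta$ is the angular distribution in $e^+e^-\to J/\psi\to\ppbar$, this part of the width is
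\begin{equation}
\Gamma_\perp=\frac{2(1+\alpha)}{3+\alpha}\,\Gamma(J/\psi\to\ppbar)\simeq174~{\rm eV},
\end{equation}
where we used $\alpha=0.59$ and $\Gamma(J/\psi\to\ppbar)=196$~eV~\cite{PDG,Kivel21}.

We calculate $\mathcal A_h/\mathcal A_\perp$ at lowest order in $\alpha_s$, in the heavy-quark velocity $v$ and in $\Lambda_{\rm QCD}/m$, where $m=m_c$. As in Refs.~\cite{BV,Kivel18}, the endpoint region is treated in the limit $mv^2\gg\Lambda_{\rm QCD}$. As in Ref.~\cite{Kivel19}, DAs with an additional gluon are omitted. They start at a higher conformal spin than any term used in our numerical estimate~\cite{ABO}. We make no claim about factorisation beyond this order.

\section{The decay of $h_c$ into the $\ppbar$ final state}

\subsection{The hard amplitude}

We set $m=1$ in this subsection. The proton and antiproton have momenta $k=(1,0,0,1)$ and $k'=(1,0,0,-1)$, and we define $n=(k+k')/2$ and $z=(k-k')/2$. The circular transverse vectors $e$ and $\bar e=e^*$ satisfy $e^2=0$ and $e\cdot\bar e=-1$. Gluon $i$ creates a quark with momentum fraction $x_i$ and an antiquark with fraction $y_i$. With $\bar x=1-x$, let
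\begin{equation}
r_i=x_ik+y_ik',\qquad D_i=x_i\bar y_i+\bar x_iy_i,\qquad s_i=x_i-y_i,\qquad t_i=s_i/D_i .
\end{equation}
Note that $|t_i|\le1$. The baryon colour wave functions project the gluons on $d^{abc}$. Thus the six orderings of the gluons along the charm line have the same colour factor, and no other tree diagram contributes.

Take the antiproton at twist three. Two light-quark lines then have the same chirality. We call them 1 and 3, and the third line 2. In the collinear limit their currents are proportional to $e,\bar e,e$, which carry one unit of angular momentum along $z$. To cancel this unit we give the quarks transverse momenta $a_i\bar e$, with $\sum_ia_i=0$, and keep the terms linear in $a_i$. If all three chiralities were equal, three units would have to be cancelled, which is of higher twist.

Each current is orthogonal to the momenta of its quark and antiquark. Apart from a factor proportional to $\sqrt{x_iy_i}$, this fixes
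\begin{equation}
J_{1,3}=e+\tfrac12u_{1,3}\,k',\qquad J_2=\bar e,\qquad u_i=a_i/x_i .
\label{eq:currents}
\end{equation}
The gluon momenta are $q_i=r_i+a_i\bar e$, with $q_i^2=4x_iy_i$.

The charm quark and antiquark have momenta $p_\pm=n\pm\delta z$. The $h_c$ amplitude is the term linear in $\delta$. Let gluon $a$ be next to the quark and gluon $c$ next to the antiquark, and put $F_i=\slashed q_i\slashed J_i$. After use of the Dirac equation, the charm line gives
\begin{equation}
T=\sum_{(abc)}\frac{N_{abc}}{4(D_a-\delta s_a)(D_c+\delta s_c)},\qquad
N_{abc}={\rm Tr}\big[\Pi\,(F_c+2p_-\!\cdot J_c)\,\slashed J_b\,(F_a-2p_+\!\cdot J_a)\big].
\label{eq:T}
\end{equation}
The spin projectors, equally normalised, are $\Pi=(1+\slashed n)\slashed\varepsilon$ for the $J/\psi$ and $\Pi=(1+\slashed n+\delta\slashed z\slashed n)\gamma_5$ for the spin singlet. Only their terms with an odd number of Dirac matrices survive in the trace.

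Introduce $\Sigma_T=\slashed{\bar e}\slashed e+1=-\slashed e\slashed{\bar e}-1$ and $\Sigma_L=\slashed k\slashed k'/2-1$. These matrices commute, have eigenvalues $\pm1$, and their product is $\gamma_5$ up to a sign. Up to an overall sign we may then use $\Pi=\slashed z\Sigma_T$ for the singlet and $\Pi=\slashed z$ for the longitudinal $J/\psi$. We label these cases by $\eta=-1$ and $\eta=+1$. To first order in $a_i$,
\begin{equation}
F_i=\slashed r_i\slashed e+a_i(\Sigma_T+\Sigma_L),\quad 2p_\pm\!\cdot J_i=(1\pm\delta)u_i\quad(i=1,3),\qquad
F_2=\slashed r_2\slashed{\bar e},\quad p_\pm\!\cdot J_2=0 .
\end{equation}
Each trace is a product of a longitudinal and a transverse $2\times2$ trace. The transverse factor projects on one eigenvalue of $\Sigma_T$. The longitudinal factor follows from ${\rm tr}[\slashed z\slashed r(1+\Sigma_L)]=4y$ and ${\rm tr}[\slashed z\slashed r(1-\Sigma_L)]=-4x$. We find
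\begin{equation}
N_{123}=-4[A_{13}(\delta)+\eta A_{31}(-\delta)],\qquad N_{213}=-4B_3(-\delta),\qquad N_{312}=-4\eta B_3(\delta),
\label{eq:N}
\end{equation}
where
\begin{equation}
A_{13}(\delta)=u_1[2x_1y_3+(1+\delta)s_3],\qquad B_3(\delta)=u_3[2x_2x_3+(1+\delta)s_2]-2u_1x_2x_3 .
\end{equation}
The other three orderings follow from $1\leftrightarrow3$.

Two known results check these traces. For the transverse $J/\psi$, with $\Pi=\slashed{\bar e}$ and $a_i=\delta=0$, Eq.~(\ref{eq:T}) gives the leading-twist kernel~\cite{BL,COZ}
\begin{equation}
T_\perp=8\,\frac{x_1y_3+x_3y_1}{D_1D_3}.
\label{eq:Tperp}
\end{equation}
For $\eta=+1$ and $\delta=0$, Eq.~(\ref{eq:N}) gives
\begin{equation}
T=-2u_1\left[\frac{s_3+2x_1y_3}{D_1D_3}+\frac{s_2+2x_1x_2}{D_1D_2}-\frac{2x_2x_3}{D_2D_3}\right]+(1\leftrightarrow3).
\end{equation}
After the relabelling $2\leftrightarrow3$, this is the kernel in Eqs.~(72)--(74) of Ref.~\cite{Kivel19}.

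For $\eta=-1$ the sum vanishes at $\delta=0$, as charge conjugation requires. The linear term is
\begin{equation}
T_h=-4\delta\,[a_1h+(1\leftrightarrow3)],
\label{eq:Th}
\end{equation}
with
\begin{equation}
2x_1h=\frac{s_3+(s_3+2x_1y_3)(t_1-t_3)}{D_1D_3}-\frac{s_2+(s_2+2x_1x_2)(t_1-t_2)}{D_1D_2}+\frac{2x_2x_3(t_3-t_2)}{D_2D_3}.
\end{equation}
The right-hand side is divisible by $x_1$. Indeed, $1+t_1=2x_1\bar y_1/D_1$, and $\sum x_i=\sum y_i=1$ implies $(t_2+t_3)D_2D_3=2(x_2x_3y_1-y_2y_3x_1)$. The $h_c$ kernel is therefore
\begin{equation}
h=(t_3-t_2)\left(\frac{\bar y_1}{D_1^2}+G\right)+\frac{y_3(t_1-t_3)}{D_1D_3}-\frac{x_2(t_1-t_2)}{D_1D_2},
\label{eq:h}
\end{equation}
where
\begin{equation}
G=\frac{x_2x_3(1-2y_1)+y_2y_3}{D_1D_2D_3}=\frac1{x_1}\left(\frac{x_2x_3}{D_2D_3}-\frac{t_2+t_3}{2D_1}\right).
\label{eq:G}
\end{equation}

\subsection{Nucleon distribution amplitudes}

We use the DAs $\Phi_3$, $\Phi_4$ and $\Psi_4$ as defined in Eqs.~(1) and (5) of Ref.~\cite{AM}. Their integrals are $f_N$, $f_N+\lambda_1$ and $f_N-\lambda_1$. The twist-three DA $\Phi_3$ is the matrix element of three ``plus'' spinor components. In $\Psi_4$ and $\Phi_4$, quark 1 or quark 3 is replaced by its ``minus'' component.

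For a free quark the ratio of the minus to the plus component is $u_i/\sqrt2$. For the nucleon the corresponding matrix elements are in the ratio $(m_N/2m)\,\Psi_4/2:\Phi_3$, and likewise for $\Phi_4$. Up to a common phase, the projection on the proton is thus
\begin{equation}
u_1\to\frac{m_N}{2\sqrt2\,m}\Psi_4(x_2,x_1,x_3),\qquad u_3\to\frac{m_N}{2\sqrt2\,m}\Phi_4(x_1,x_2,x_3),
\label{eq:proj}
\end{equation}
in the normalisation in which the collinear term is multiplied by $\Phi_3$.

Define the combinations
\begin{equation}
\varphi_\pm=\frac{\Phi_3(x_1,x_2,x_3)\pm\Phi_3(x_3,x_2,x_1)}{240f_N\,x_1x_2x_3},\qquad
\chi_\pm=\frac{\Psi_4(x_2,x_1,x_3)\pm\Phi_4(x_3,x_2,x_1)}{80f_N\,x_2x_3}.
\end{equation}
The denominators absorb the gluon propagators. When line 2 is a $u$ quark the DAs enter as $\chi_+\varphi_++\chi_-\varphi_-$. When it is the $d$ quark, isospin symmetry gives $2\chi_+\varphi_+$. We write $\av{\dots}$ for the integral over both simplices, each with measure $dx_1dx_3$. The two convolutions are
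\begin{equation}
\cJ=\av{w\,h},\quad w=\chi_+(x)\varphi_+(y)+\tfrac13\chi_-(x)\varphi_-(y),\qquad
\cI=\av{\big[\varphi_+(x)\varphi_+(y)+\tfrac13\varphi_-(x)\varphi_-(y)\big]\frac{x_1y_3}{D_1D_3}} .
\label{eq:JI}
\end{equation}
The endpoint of $\cJ$ is treated in the next subsection.

The term in which the antiproton is at twist four is equal by charge conjugation, and doubles the amplitude. Folding with the charmonium wave functions replaces $\delta$ by $\sqrt3R_P'(0)/m$ for the $h_c$, and gives $R_S(0)$ for the $J/\psi$. Equations (\ref{eq:Tperp}), (\ref{eq:Th}) and (\ref{eq:proj}) then yield
\begin{equation}
\left|\frac{\mathcal A_h}{\mathcal A_\perp}\right|=\frac{\sqrt3\,|R_P'(0)|}{m|R_S(0)|}\;\frac{m_N}{\sqrt2\,m}\;\frac{|\cJ|}{6\,\cI}.
\end{equation}
With $\beta_h$ and $\beta_\psi$ the proton velocities in the two decays, we obtain
\begin{equation}
\frac{\Gamma(h_c\to\ppbar)}{\Gamma_\perp}=\frac{\beta_h}{\beta_\psi}\,\frac{m_N^2\,|R_P'(0)|^2}{24\,m^4\,|R_S(0)|^2}\left(\frac{\cJ}{\cI}\right)^2 .
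\label{eq:main}
\end{equation}

\subsection{The endpoint region and the colour-octet term}

At any finite order of the conformal expansion $w$ is a polynomial, so singularities can only come from zeros of the $D_i$. These occur when one or two gluons become soft. If two gluons have energy fractions of order $\sigma\to0$, the measure scales as $\sigma^4$ while $h$ has at most three denominators. This region converges. If only gluon $i$ is soft, with $\sigma=x_i+y_i$, the measure is $\sigma d\sigma$. For $i=2,3$ we have $h=O(1/\sigma)$, which again converges. For $i=1$ we have $t_2\to-t_3$ and
\begin{equation}
h=2t_3/\sigma^2+O(1/\sigma).
\label{eq:sing}
\end{equation}
With a cut $x_1+y_1>\eps$, the singlet integral therefore behaves as $C\ln(1/\eps)$, where
\begin{equation}
C=2\int_0^1\!dx\int_0^1\!dy\;\frac{x-y}{x\bar y+\bar xy}\;w(0,\bar x,x;\,0,\bar y,y).
\label{eq:C}
\end{equation}
There is no such divergence in $J/\psi\to\ppbar$~\cite{Kivel19} or in the leading-twist decays $\chi_{cJ}\to\ppbar$~\cite{Wong}.

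The term (\ref{eq:sing}) comes from the orderings in which gluon 1 is attached to an external charm line. It is the amplitude for a $^1S_0$ pair to annihilate into gluons 2 and 3, multiplied by the eikonal factor (again with $m=1$)
\begin{equation}
\frac{p_+\!\cdot J_1}{p_+\!\cdot q_1}-\frac{p_-\!\cdot J_1}{p_-\!\cdot q_1}
=\frac{u_1}2\left(\frac{1+\delta}{\sigma-\delta s_1}-\frac{1-\delta}{\sigma+\delta s_1}\right)\simeq\frac{2\delta\,a_1}{\sigma^2}.
\end{equation}
By Eq.~(\ref{eq:currents}), $a_1=q_1^zJ_1^0-q_1^0J_1^z$ is, up to a phase, the chromoelectric field $E_z$ of the gluon. After folding with the $h_c$ wave function $\psi$, the factor is $2E_z\,\partial_z\psi(0)/(m\omega^2)$, where $\omega=m\sigma$ is the gluon energy.

For $\omega\sim mv^2$ the binding cannot be neglected. The leading coupling of such a gluon is the dipole term $\mathbf r\cdot g\mathbf E$ of potential NRQCD~\cite{pNRQCD}. It turns the $h_c$ into a $^1S_0$ octet pair, which propagates with the octet Hamiltonian $H_o$ and annihilates at $\mathbf r=0$. The gluon cannot instead be emitted after the annihilation, since a $C$-odd singlet does not couple to two gluons. The two-gluon amplitude, the propagator of gluon 1 and the DAs are unchanged. The only change is that $1/\omega^2$ is replaced by
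\begin{equation}
\rho(\omega)=\frac{m}{2\,\partial_z\psi(0)}\,\langle\mathbf r=0|\,(\omega+H_o-E_h)^{-1}\,r_z\,|\psi\rangle ,
\end{equation}
where $E_h$ is the energy of the $h_c$.

Now expand at large $\omega$. The $1/\omega$ term vanishes because $r_z\psi=O(r^2)$ at the origin. For the same reason only the kinetic term $-\nabla^2/m$ contributes at the next order. Since $\nabla^2(r_z\psi)=2\partial_z\psi$ at the origin, $\rho\to1/\omega^2$, which reproduces Eq.~(\ref{eq:sing}). We can thus define an energy $\Delta\sim mv^2$ by
\begin{equation}
\int_0^\Omega d\omega\,\omega\rho(\omega)=\ln\frac\Omega\Delta-1+o(1),\qquad\Omega\to\infty .
\end{equation}
It is the analogue of the mean excitation energy in Bethe's logarithm for the Lamb shift, and it is real because $H_o-E_h$ is positive. For $v^2\ll\eps\ll1$, the region $x_1+y_1<\eps$ contributes $C[\ln(\eps m/\Delta)-1]$. The cut cancels in the sum, and the quantity to be used in Eq.~(\ref{eq:main}) is
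\begin{equation}
\cJ=\lim_{\eps\to0}\Big[\av{w\,h\,\theta(x_1+y_1-\eps)}+C(\ln\eps-1)\Big]+C\,\cL,\qquad \cL=\ln\frac m\Delta .
\label{eq:Jfull}
\end{equation}
Equations (\ref{eq:h}), (\ref{eq:main}), (\ref{eq:C}) and (\ref{eq:Jfull}) are our main result. For $C\ne0$, the ratio of the $h_c$ and $J/\psi$ partial widths scales as $(m_N/m)^2\,v^2\ln^2v^2$.

For a Coulombic state of binding energy $E_B$, $\Delta$ is calculable. If the octet potential, which is suppressed by $1/N_c^2$, is dropped, then $\rho$ is the average of $(\omega+E_B+\mathbf p^2/m)^{-2}$ with weight $p_z\tilde\psi(\mathbf p)\propto p_z^2/(\mathbf p^2+mE_B)^3$. This gives
\begin{equation}
\ln\frac\Delta{E_B}=\frac{\int_0^\infty dp\,p^4(1+p^2)^{-3}\ln(1+p^2)}{\int_0^\infty dp\,p^4(1+p^2)^{-3}}=\frac32+2\ln2 .
\end{equation}
The physical $h_c$ is not Coulombic, so we keep $\Delta$ as a parameter below.

\subsection{The branching ratio}

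The conformal expansion of the DAs is given in Eqs.~(5)--(14) of Ref.~\cite{ABO} and Eqs.~(35)--(39) of Ref.~\cite{Kivel21}. The ratio $\hat\lambda=\lambda_1/f_N$ is large, about $-6$. We keep the asymptotic term of $w$ and those terms linear in the first-order shape parameters that are multiplied by $\hat\lambda$. For this it suffices to take
\begin{equation}
\varphi_+=1,\quad\varphi_-=21\varphi_{10}(y_1-y_3),\quad
\chi_+=1-2x_1-4\hat\lambda\eta_{11}\left(x_1-x_3+\tfrac12x_2\right),\quad\chi_-=-\tfrac35\hat\lambda .
\end{equation}
Then
\begin{equation}
\cJ=J_0-4\hat\lambda\eta_{11}J_\eta-\tfrac{21}5\hat\lambda\varphi_{10}J_\varphi ,
\end{equation}
where $J_0$, $J_\eta$ and $J_\varphi$ are given by Eq.~(\ref{eq:Jfull}) with the weights $1-2x_1$, $x_1-x_3+x_2/2$ and $y_1-y_3$. In terms of
\begin{equation}
c=3-\frac{\pi^2}4,\qquad\kappa=-\frac{\pi^2}4\ln2-\frac78\zeta_3 ,
\end{equation}
the Appendix gives
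\begin{align}
\cI&=\frac{\pi^4}{192}-\frac{\pi^2}{16}+\frac14=0.1405,\qquad\qquad J_0=1-\frac{\pi^2}{12}=0.1775,\nonumber\\
J_\eta&=-\frac34(c\cL-\kappa)+\frac{5\pi^4}{128}-\frac{\pi^2}6+\frac78=0.9636-0.3994\,\cL,\label{eq:closed}\\
J_\varphi&=\frac12(c\cL-\kappa)-\frac{\pi^4}{192}+\frac{\pi^2}8-\frac{11}4=-0.6426+0.2663\,\cL .\nonumber
\end{align}
For asymptotic DAs the amplitude is finite, non-zero and independent of $\lambda_1$ and $\Delta$. In the constituent-mass model it vanishes for these DAs~\cite{Murgia}, so that model does not reproduce the QCD amplitude.

For the nucleon we use the form-factor fit of Ref.~\cite{ABO}, as tabulated at $\mu^2=4~{\rm GeV}^2$ in Ref.~\cite{Kivel21}: $\hat\lambda=-6.25$, $\varphi_{10}=0.047$ and $\eta_{11}=0.127$. For charmonium we use the Buchm\"uller--Tye values $m=1.48$~GeV, $|R_S(0)|^2=0.81~{\rm GeV}^3$ and $|R_P'(0)|^2=0.075~{\rm GeV}^5$~\cite{EQ}. With $\beta_h/\beta_\psi=1.064$ and a total width of $0.78$~MeV~\cite{PDG}, we obtain
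\begin{equation}
\Gamma(h_c\to\ppbar)\simeq6.65~{\rm eV}\times\cJ^2,\qquad Br(h_c\to\ppbar)\simeq8.5\times10^{-6}\,\cJ^2,\qquad\cJ=2.44-0.94\ln\frac m\Delta .
\label{eq:num}
\end{equation}
No parameter has been adjusted to $h_c\to\ppbar$ data.

\begin{table}[t]
\begin{tabular}{|l|c|c|}
\hline
 & $\Gamma(h_c\to\ppbar)$ [eV] & $Br(h_c\to\ppbar)\times10^5$\\
\hline\hline
Eq.~(\ref{eq:num}), $\Delta=0.2$ GeV & 2 & 0.3\\
Eq.~(\ref{eq:num}), $\Delta=0.5$ GeV $\approx mv^2$ & 13 & 1.7\\
Eq.~(\ref{eq:num}), $\Delta=1.0$ GeV & 29 & 3.7\\
Eq.~(\ref{eq:num}), $\Delta=m$ & 40 & 5.1\\
\hline
Scaling from $J/\psi$~\cite{Barsuk} & & $320\pm50$\\
Constituent masses~\cite{Murgia} & 1--10 & \\
\hline
BESIII~\cite{BES24} & & $<4.4$\\
E835~\cite{E835} & $20\pm8$ & \\
\hline
\end{tabular}
\caption{Predictions and data for $h_c\to\ppbar$. The E835 entry is the measured product $\Gamma(h_c\to\ppbar)\,Br(h_c\to\eta_c\gamma)=12.0\pm4.5$~eV, which assumes a total width of 1~MeV, divided by $Br(h_c\to\eta_c\gamma)\simeq0.6$~\cite{PDG}.}
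\label{table}
\end{table}

Table~\ref{table} compares the result with earlier estimates and with experiment. Equation~(\ref{eq:num}) gives at most $5.1\times10^{-5}$ for any $\Delta$ between 10~MeV and $m$. The value of Ref.~\cite{Barsuk} would need $|\cJ|\simeq19$, that is $|\ln(m/\Delta)|\gtrsim18$.

The spread in the table is not a full error estimate. The limit $mv^2\gg\Lambda_{\rm QCD}$ does not hold for charm. The constant in $\cJ$ exceeds the logarithmic term, so the hard and endpoint regions are not well separated, and corrections of relative order $\Delta/m$ may be as large as the terms kept. The largest term is proportional to $\eta_{11}$, which is taken from a sum-rule fit, and the higher shape parameters have been omitted. Equation~(\ref{eq:num}) should therefore be read as an order of magnitude. Its closeness to the E835 value is not a precision test.

\section{Consequences for $\ppbar$ and other final states}

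\subsection{The $\ppbar$ channel at the LHC}

With $Br(J/\psi\to\ppbar)=2.12\times10^{-3}$, Eq.~(\ref{eq:R}) and Table~\ref{table} give
\begin{equation}
\mathcal R^{\rm prompt}_{h_c}\simeq(0.1\text{--}2.4)\times10^{-2}\;\frac{\sigma(h_c)}{\sigma(J/\psi)} .
\end{equation}
The estimate of Ref.~\cite{Barsuk} corresponds to a coefficient of $1.5$. LHCb finds $\mathcal R^{\rm prompt}_{h_c}<0.117$ at 90\% CL~\cite{LHCb24}. The absence of a signal is thus expected unless $\sigma(h_c)$ exceeds about five times $\sigma(J/\psi)$, and it does not yet test NRQCD production. BESIII, on the other hand, has reached the upper end of the predicted range.

\subsection{Other baryonic channels and $\eta_c\gamma$}

The kernel (\ref{eq:h}) does not depend on flavour. It applies to all octet baryons with the appropriate DAs, up to terms proportional to the strange-quark mass. In the $SU(3)$ limit the widths into $\Lambda\bar\Lambda$, $\Sigma\bar\Sigma$ and $\Xi\bar\Xi$ equal that into $\ppbar$, for each charge state. This agrees with the limit $Br(h_c\to\Sigma^0\bar\Sigma^0)<1.02\times10^{-4}$~\cite{BES26}. Among the alternatives listed in Ref.~\cite{Barsuk}, the hyperon pairs therefore share the suppression found here, while $\eta_c\gamma$ does not.

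\section{Conclusions}

We have derived the $h_c\to\ppbar$ amplitude at the first non-vanishing order of the heavy-quark expansion, with three-quark nucleon DAs. It is the sum of a colour-singlet convolution and a $^1S_0$ colour-octet term. Each depends logarithmically on the cut that separates them, and their sum does not. The only input beyond the nucleon DAs and the wave functions at the origin is one energy $\Delta$, which enters through a logarithm with a known coefficient.

With published parameters the branching ratio is of order $10^{-5}$, in place of the $3\times10^{-3}$ expected when the LHC measurement was proposed. This accounts for the null results of BESIII and LHCb and is consistent with the formation of $h_c$ seen by E835. A more precise prediction requires the relativistic corrections and a better knowledge of the twist-four DAs.

\appendix
\section{The convolution integrals}

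\subsection{Notation}

Let $X=1-2x$ and $Y=1-2y$, so that $D=(1-XY)/2$ and $t=(x-y)/D$. Let also $L=\ln(\bar x/x)$, $\Lambda=\ln(D/\bar x)$, $\Lambda'=\ln(D/\bar y)$ and $\ell=\ln(1/\eps)$. We write $\sq g$ for the integral of $g(x,y)$ over the unit square, and $\sq g_\eps$ when $x>\eps$ is imposed. Terms that vanish as $\eps\to0$ are dropped.

We reduce the four-dimensional integrals to integrals $\sq g$. These are elementary in one variable because $D$ is linear in it. For example,
\begin{equation}
\int_0^1\frac{dy}D=\frac LX,\qquad\int_0^1\!dy\,\Lambda=\frac{xL}X-1,\qquad\int_0^1\!dy\,\frac\Lambda D=-\frac{L^2}{2X},\qquad\int_0^1\!dy\,\frac\Lambda{D^2}=\frac1{x\bar x}-\frac L{xX}.
\end{equation}
The last integration is done by partial fractions and integration by parts, using
\begin{equation}
\int_0^1\!dx\,\frac LX=\frac{\pi^2}4,\qquad\int_0^1\!dx\,L^2=\frac{\pi^2}3,\qquad\int_0^1\!dx\,\frac{L^2}{X^2}=\frac{2\pi^2}3,\qquad\int_0^1\!dx\,\frac{L\ln x}X=\kappa .
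\end{equation}
In particular $\sq{Yt}=-\sq{Xt}=c/2$ and $\sq{t\ln\bar x}=-\pi^2/24$.

The function $E=(t_1-t_3)/(D_1D_3)$ is odd under $1\leftrightarrow3$ and under $x\leftrightarrow y$. Define $e_1=\av{Ex_1}$, $e_2=\av{Ex_1^2}$, $e_3=\av{Ex_1y_3}$ and
\begin{equation}
U_x=\av{(x_3-x_2)(t_3-t_2)\frac{\bar y_1}{D_1^2}\,\theta(x_1+y_1-\eps)},\qquad Z_x=\av{(x_3-x_2)(t_3-t_2)G}.
\end{equation}
Define $U_y$ and $Z_y$ in the same way, with the weight $y_3-y_2$. Relabelling $2\leftrightarrow3$ in the last term of Eq.~(\ref{eq:h}) gives
\begin{equation}
J_0=2(e_1-e_3),\quad J_\eta=\tfrac12(3e_2+e_3-e_1)-\tfrac34(U_x+Z_x),\quad J_\varphi=2e_3-e_1-e_2-\tfrac12(U_y+Z_y).
\label{eq:assemble}
\end{equation}
By Eq.~(\ref{eq:Jfull}), $1+\ell$ is to be replaced by $\cL$ in $U_{x,y}$.

\subsection{The integrals $\cI$ and $e_i$}

Put $R[P]=\av{P/(D_1D_3)}$. The simplex is the half $X_1+X_3>0$ of the square $|X_{1,3}|<1$. Expanding both denominators gives
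\begin{equation}
R[X_1^iX_3^jY_1^kY_3^l]=\sum_{A,B\ge1}\mu(A+i,B+j)\,\mu(A+k,B+l).
\end{equation}
Here $\mu$ is symmetric. It equals $1/(AB)$ if both arguments are odd, $1/[A(A+B)]$ if $A$ is odd and $B$ even, and zero if both are even. Let $O_N=\sum_{j<N,\,j\,{\rm odd}}1/j$. Partial fractions reduce the sums we need to zeta values and to
\begin{equation}
\sum_{N=2,4,\dots}\frac{O_N}{N(N^2-1)}=-\frac12\sq{t\ln\bar x}=\frac{\pi^2}{48}.
\end{equation}
The results are
\begin{equation}
R[1]=\frac{\pi^4}{48},\qquad R[X_1]=\frac{\pi^2}{12},\qquad R[X_1Y_3]=1-\frac{\pi^2}{12},
\end{equation}
which give $\cI=R[x_1y_3]$ and $R[x_1]=\pi^4/96-\pi^2/24$.

Next we use
\begin{equation}
E=-\tfrac12\big(\partial_{x_1}-\partial_{x_3}-\partial_{y_1}+\partial_{y_3}\big)\frac1{D_1D_3}.
\label{eq:Eder}
\end{equation}
This derivative is tangent to cuts on $x_i+y_i$, and the logarithms of such cuts cancel between the faces $x_i=0$ and $y_i=0$. Integration by parts gives
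\begin{align}
e_1&=\tfrac12R[1]-\tfrac12\sq{\bar x/D-t\ln\bar x}=\frac{\pi^4}{96}-\frac{\pi^2}{12},\nonumber\\
e_2&=R[x_1]-\tfrac14\sq{\bar x^2/D}+\tfrac12\sq{t(x+y)\ln\bar x}=\frac{\pi^4}{96}-\frac{\pi^2}{16}-\frac14,\label{eq:ei}\\
e_3&=R[x_1]-\sq{x\bar y/D}=\frac{\pi^4}{96}-\frac{\pi^2}{24}-\frac12 .\nonumber
\end{align}

\subsection{The integrals $U_x$ and $U_y$}

If one of the pairs 1 and 3 is fixed at $(x,y)$, the other runs over the rectangle $(0,\bar x)\times(0,\bar y)$. The integrals over this rectangle, the first with the cut, are
\begin{align}
\bar y_1/D_1^2&\to f_0=1+\ell+\ln\bar y+x\Lambda/X, &
y_1\bar y_1/D_1^2&\to f_1=\bar x\bar y/X+x\bar x\Lambda/X^2,\nonumber\\
t_3&\to\bar y^2\Lambda'/Y-\bar x^2\Lambda/X, &
X_1/D_1&\to\bar x\Lambda-\bar y\Lambda'/Y .
\label{eq:rect}
\end{align}
Since $x_3-x_2=x_1-X_3$, we have $U_x=2b-2\sq{Xtf_0}$ and $U_y=2\sq{tf_1}-2\sq{Ytf_0}$, where
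\begin{align}
b&=\av{\frac{t_3x_1\bar y_1}{D_1^2}}=-\sq{\frac{\bar x^2t\Lambda}{XD}}=\frac{\pi^2}{48}-\frac14, &
\sq{Xtf_0}&=-\frac c2(1+\ell)+\frac\kappa2+\frac{7\pi^2}{48}+\frac12,\nonumber\\
\sq{tf_1}&=\frac{11}{24}-\frac{13\pi^2}{288}, &
\sq{Ytf_0}&=\frac c2(1+\ell)-\frac\kappa2-\frac{29\pi^2}{288}-\frac{23}{24}.
\end{align}
Hence
\begin{equation}
U_x=c(1+\ell)-\kappa-\frac{\pi^2}4-\frac32,\qquad U_y=-c(1+\ell)+\kappa+\frac{\pi^2}9+\frac{17}6 .
\label{eq:U}
\end{equation}

\subsection{The integrals $Z_x$ and $Z_y$}

These integrals converge. We insert the second form of Eq.~(\ref{eq:G}) in $Z_x$, with an auxiliary cut $x_1>\eps$ on its separate terms. For the sum $Z_x+Z_y$ we use $G(x,y)-G(y,x)=-(t_2+t_3)/D_1$. This gives
\begin{equation}
Z_x=Z_a+Z_b-\av{\frac{t_3^2}{D_1}},\qquad Z_x+Z_y=\av{\frac{(X_1+2X_3-1)\,t_3^2}{D_1}},
\label{eq:Zsplit}
\end{equation}
where, after a relabelling in $Z_a$,
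\begin{equation}
Z_a=\av{E\,\frac{x_1x_3(x_1-x_3)}{x_2}}_{x_2>\eps},\qquad Z_b=\av{\frac{X_3t_3^2}{x_1D_1}}_{x_1>\eps}.
\end{equation}

Suppose $g=\partial_xA+\partial_yB$ with $A(0,y)=B(x,0)=0$. Integration by parts gives
\begin{equation}
\av{f(x_1,y_1)\,g(x_3,y_3)}=\sq{A\int_0^{\bar y}\!dy'f(\bar x,y')+B\int_0^{\bar x}\!dx'f(x',\bar y)} .
\label{eq:rule}
\end{equation}
We apply this with the identities
\begin{equation}
t=\partial_y\frac{Yxy}D-\partial_x\frac{Xxy}D,\qquad Xt^2=-X-2t+\partial_y\frac{4x\bar xy\bar y}D .
\end{equation}
The three integrals without a pole are
\begin{align}
\av{t_3^2/D_1}&=2e_1+2b=\frac{\pi^4}{48}-\frac{\pi^2}8-\frac12,\nonumber\\
\av{X_1t_3^2/D_1}&=-2\sq{x\bar xt^2\Lambda/X}=\frac{\pi^2}{144}+\frac1{12},\\
\av{X_3t_3^2/D_1}&=-\sq{x\bar x\bar y/D}-4\sq{x\bar xy\bar y\Lambda/(XD)}=\frac{\pi^2}{288}+\frac1{24}.\nonumber
\end{align}
They follow, in this order, from $\av{E(s_1-s_3)}=4e_1$, from Eq.~(\ref{eq:rect}) and from Eq.~(\ref{eq:rule}).

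For the terms with a pole we need
\begin{align}
\sq{\frac1{xD}}_\eps&=\frac{\ell^2}2+\frac{\pi^2}3, &
\sq{\frac{\ln x}{xD}}_\eps&=-\frac{\ell^3}3+\zeta_3+2\kappa,\nonumber\\
\sq{\frac{\ln y}{xD}}_\eps&=-\frac{\ell^3}6-\frac{\pi^2\ell}6-\zeta_3, &
\sq{\frac{\ln(1-\eps/x)}{xD}}_\eps&=\zeta_3-\frac{\pi^2\ell}6 .
\label{eq:K}
\end{align}
Equation~(\ref{eq:rule}), followed by $(x,y)\to(\bar x,\bar y)$, gives $\av{t_3/(x_1D_1)}=M_1-M_2$, with
\begin{align}
M_1&=\sq{\frac{\bar x\bar y}{xy}\ln\frac Dx}_\eps=\frac{\ell^3}6-\frac{\ell^2}2+\Big(1+\frac{\pi^2}6\Big)\ell+\zeta_3+2\kappa-\frac{\pi^2}{24}-1,\nonumber\\
M_2&=\sq{\frac{\bar x\bar yY}{yD}\ln\Big(1+\frac y\eps\Big)}_\eps=\frac{\ell^3}6-\frac{\ell^2}2+\Big(1+\frac{\pi^2}8\Big)\ell-\zeta_3+\frac\kappa2-\frac{\pi^2}{12}-1 .
\end{align}
In $M_1$, the $1/(xy)$ term reduces to Eq.~(\ref{eq:K}) on integrating by parts in $x$. In $M_2$ one integrates over $x$ first. It follows that
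\begin{equation}
Z_b=-\sq{\frac{\bar x\bar y}D}-2(M_1-M_2)+4\sq{\frac{x\bar xy}D(\ell+\ln\bar y-\Lambda)}
=\Big(\frac{\pi^2}{24}-\frac12\Big)\ell-4\zeta_3-\frac52\kappa-\frac{7\pi^2}{48}.
\end{equation}

For $Z_a$, Eq.~(\ref{eq:Eder}) gives
\begin{equation}
Z_a=\tfrac12\big(S-R[1]-R[X_1]\big)+\int_0^1\!dx\,\frac{xL}X\big(\bar x-X\ell-X\ln\bar x\big),\qquad S=R\Big[\frac{1+3X_1X_3}{2x_2}\Big]_{x_2>\eps}.
\end{equation}
The one-dimensional integral equals $\ell/2-\pi^2/48-1$. The operator $\sum_{i=1,3}(X_i\partial_{X_i}-Y_i\partial_{Y_i})$ is divergence-free and annihilates $D_1$ and $D_3$. Since $x_2=(X_1+X_3)/2$, it maps $(3X_1X_3-1)/(2x_2D_1D_3)$ to the integrand of $S$. Only boundary terms remain:
\begin{align}
S&=-\sq{\frac{2-3x}{xD}\ln\frac{y\eps}{x(x-\eps)}+\frac{3X}D\ln\frac x\eps}_\eps+\frac14\int_0^1\!dx\,(1+3X^2)\frac{L^2}{X^2}\nonumber\\
&=-\frac{\pi^2\ell}{12}+8\zeta_3+5\kappa+\frac{11\pi^2}{12}.
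\end{align}
The first term comes from the faces $x_{1,3}=0$ and $y_{1,3}=0$, and the second from $x_2=\eps$. Thus
\begin{equation}
Z_a=\Big(\frac12-\frac{\pi^2}{24}\Big)\ell+4\zeta_3+\frac52\kappa-\frac{\pi^4}{96}+\frac{19\pi^2}{48}-1 .
\end{equation}
The auxiliary cut cancels in $Z_a+Z_b$, as it must, and Eq.~(\ref{eq:Zsplit}) gives
\begin{equation}
Z_x=-\frac{\pi^4}{32}+\frac{3\pi^2}8-\frac12,\qquad Z_y=\frac{\pi^4}{96}-\frac{17\pi^2}{72}+\frac76 .
\label{eq:Z}
\end{equation}
Inserting Eqs.~(\ref{eq:ei}), (\ref{eq:U}) and (\ref{eq:Z}) in Eq.~(\ref{eq:assemble}) yields Eq.~(\ref{eq:closed}).

\end{document}
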